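\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Sharp H\"older continuity of normal cycles of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\D}{{\rm d}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bM}{{\mathbf M}}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\reach}{reach}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
The flat distance of the normal cycles of two compact sets is at most the square root of their homotopy distance, times the sum of their total curvatures, times a dimensional constant. For convex bodies, the homotopy distance is the Hausdorff distance. The exponent $1/2$ is optimal, and for smooth test forms the rate becomes linear. For polyhedra, the total curvature cannot be replaced by the mass of the normal cycle.
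\end{abstract}

\section{Introduction}\label{sec1}

The normal cycle $T_X$ of a compact set $X\subset\R^n$ was introduced by Wintgen \cite{Win82} and Z\"ahle \cite{Zae86}. It is an $(n-1)$-dimensional current in $\R^n\times\Sn$ from which Federer's curvature measures \cite{Fed59} and their tensorial variants are obtained by integrating fixed differential forms. It exists for sets of positive reach, for subanalytic sets (Fu \cite{Fu94}), for WDC sets (Pokorn\'y and Rataj \cite{PR13}) and for several other classes; see \cite{RZ19}. We ask how much $T_X$ can change when $X$ is slightly perturbed.

For convex bodies $K,L$ in a bounded region, Hug and Schneider \cite[Thm.~1]{HS13} proved that $|T_K(\varphi)-T_L(\varphi)|\le C\,d_H(K,L)^{1/(2n+1)}$, where $d_H$ is the Hausdorff metric and $C$ depends on the sup-norm and the Lipschitz constant of the form $\varphi$. For the support measures they obtained the exponent $1/2$, following Chazal, Cohen-Steiner and M\'erigot \cite{CCM10}, and showed that it is optimal \cite{HS15}. Chazal, Cohen-Steiner, Lieutier and Thibert \cite{CCLT09} used normal cycles to prove a square root estimate for the curvature measures of parallel sets, with constants depending on a lower bound for the $\mu$-reach. Cohen-Steiner and Morvan \cite{CM06} compared a smooth hypersurface with a nearby singular set, in terms of their distance and the deviation of their normals. In each of these results, the hypotheses provide some control of the normals.

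Such control turns out to be unnecessary for convergence. Cohen-Steiner and Commaret \cite{CC26} have recently shown that if smooth compact domains $X_j$ converge to $X$ in the homotopy distance, or acyclically, and the masses $\bM(T_{X_j})$ are bounded, then $X$ has a normal cycle and $T_{X_j}\to T_X$. Their proof, by compactness and Fu's uniqueness theorem, gives no rate. For the intrinsic volumes they had earlier found a linear rate \cite{CC24} (see \cite{CE07} for curves and surfaces), and they remark in \cite{CC26} that the method does not seem suited to the whole normal cycle.

In this paper we determine the optimal rate for the whole normal cycle. Two notions are needed, both defined in Section \ref{sec2}. The first is the {\em interleaving distance} $d_I$ of compact sets. It is at most the homotopy distance, and hence at most $\delta$ if the sets are related by a homeomorphism that moves points by at most $\delta$. The second is the {\em total curvature} $\tc(X)\in[0,\infty]$. It is finite for all compact subanalytic sets, for all compact sets of positive reach, and for all the limit sets of \cite{CC26}, which include the compact definable sets and the compact WDC sets. Every set of finite total curvature carries an integral cycle $T_X$, which in these cases is the usual normal cycle. We write $\bF$ for the flat norm.

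\begin{theorem}\label{T1}
If $X,Y\subset\R^n$ are compact sets of finite total curvature, then
$$
\bF(T_X-T_Y)\le c(n)\,\big(\tc(X)+\tc(Y)\big)\,d_I(X,Y)^{1/2}.
$$
If $X$ has positive reach, then $\tc(X)=\bM(T_X)$.
\end{theorem}

The constant depends neither on the reach nor on the diameter of the sets. In terms of the Hausdorff metric, we obtain the following, where $B^n$ is the unit ball.

\begin{corollary}
If $X,Y\subset\R^n$ are compact and $d_H(X,Y)<\min\{\reach X,\reach Y\}$, then
$$
\bF(T_X-T_Y)\le c(n)\,\big(\bM(T_X)+\bM(T_Y)\big)\,d_H(X,Y)^{1/2}.
$$
This holds, in particular, for any two convex bodies, and then $\bM(T_X)\le\Ha^{n-1}(\partial(X+B^n))$.
\end{corollary}

Thus the exponent $1/(2n+1)$ of \cite{HS13} can be replaced by $1/2$. For convex bodies alone, this can also be deduced from the lemmas of \cite{HS13}, by comparing parallel bodies at a fixed distance $t$ and applying the linear map $(x,u)\mapsto(x-tu,u)$. That argument needs a lower bound for the reach, and it has no counterpart in the situation of Theorem \ref{T1}.

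The rate improves with the regularity of the test form. For $0<\gamma\le3$, write $\gamma=k+\theta$ with an integer $k$ and $0<\theta\le1$, and let $\|\varphi\|_{(\gamma)}$ be the $C^{k,\theta}$ norm of a form $\varphi$ on $\R^{2n}$. For example, $\|\varphi\|_{(1)}$ is the sum of the sup-norm and the Lipschitz constant.

\begin{theorem}\label{T2}
Let $X,Y\subset\R^n$ be compact sets of finite total curvature, with $\delta=d_I(X,Y)\in(0,1]$. Then every $(n-1)$-form $\varphi$ on $\R^{2n}$ satisfies
$$
|T_X(\varphi)-T_Y(\varphi)|\le c(n,\gamma)\,\big(\tc(X)+\tc(Y)\big)\,\|\varphi\|_{(\gamma)}\cdot
\begin{cases}
\delta^{\gamma/2},&0<\gamma<2,\\
\delta\log(2/\delta),&\gamma=2,\\
\delta,&2<\gamma\le3.
\end{cases}
$$
\end{theorem}

The support measures are obtained by restricting $T_X$ to translation invariant forms. Hence the case $\gamma=1$ extends the estimate of \cite{HS15} in the bounded Lipschitz metric to all sets of finite total curvature. The case $\gamma>2$ extends the linear rate of \cite{CC24} from the intrinsic volumes to all functionals $X\mapsto T_X(\varphi)$ with smooth $\varphi$.

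One would like to have Theorem \ref{T1}, with $\bM(T_X)$ in place of $\tc(X)$, for all sets that have a normal cycle. Our last result shows that this is false, even qualitatively, and that the exponents above cannot be improved.

\begin{theorem}\label{T3}
{\rm (a)} For $n\ge2$ there are convex bodies $L\subset2B^n$ with arbitrarily small $\delta=d_H(L,B^n)>0$, and smooth forms $\varphi\ne0$, such that, with a constant $c=c(n)>0$,
$$
\bF(T_L-T_{B^n})\ge c\,\delta^{1/2},\qquad
|T_L(\varphi)-T_{B^n}(\varphi)|\ge c\,\|\varphi\|_{(\gamma)}\,\delta^{\gamma/2}\quad(0<\gamma\le2).
$$
{\rm (b)} For $n\ge3$ there are compact polyhedra $P_m\subset\R^n$, converging to a segment $I$ in the homotopy distance, such that $\bM(T_{P_m})$ is bounded but $T_{P_m}$ does not converge weakly to $T_I$.
\end{theorem}

We do not know whether the logarithm in Theorem \ref{T2} is necessary, or whether Theorem \ref{T1} holds for the flat norm defined by fillings with integer coefficients.

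From \cite{CC24,CC26} we take the idea of comparing Euler characteristics of sublevel sets by means of persistent homology. There it leads to information on critical {\em values}. To locate the critical {\em points}, we perturb the height functions nonlinearly, by functions that may oscillate on a small scale, and differentiate with respect to the perturbation. The resulting error term is of the same type as the quantity to be estimated, and it can be absorbed.

\section{Notation and preliminaries}\label{sec2}

Throughout, $n\ge2$ and compact sets are nonempty. The letter $c$ denotes positive constants that depend only on $n$ and may change from line to line. We write $\Ha^k$ for Hausdorff measure and $(x,u)$ or $(x,v)$ for points of $\Sigma:=\R^n\times\Sn\subset\R^{2n}$. The contact form of $\Sigma$ is $\alpha:=u\cdot dx$. The volume form of $\Sn$, and also its pullback to $\Sigma$, is denoted by $\sigma$; thus $\sigma_u(e_1,\dots,e_{n-1})=\det(e_1,\dots,e_{n-1},u)$.

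For currents we follow \cite{Fed69}. The flat norm $\bF(T)$ is the supremum of $T(\varphi)$ over all smooth forms for which $\varphi$ and $d\varphi$ have comass at most $1$. It equals the dual flat seminorm $\bF_M(T)$ for every compact convex set $M$ containing the support of $T$. An integral $(n-1)$-current $T$ in $\Sigma$ is a {\em Legendrian cycle} if $T(d\psi)=T(\alpha\wedge\psi)=0$ for all $(n-2)$-forms $\psi$. Its value at a form on $\R^{2n}$ depends only on the pullback of the form to $\Sigma$.

\vspace{2mm}

For smooth functions, maps and tensor fields on $\R^{2n}$ or $\Sigma$, and for $0<r\le1$, we use the norms
$$
\|\varphi\|_{k,r}:=\max_{0\le j\le k}r^j\sup|\nabla^j\varphi|,\qquad k\le6.
$$
Up to a constant, these are the $C^k$ norms after a dilation by $1/r$. Therefore the product and chain rules give the following facts, with bounds independent of $r$.
\begin{itemize}
\item Products and contractions are bounded bilinear operations for $\|\cdot\|_{k,r}$, and differentiation costs one derivative and a factor $c/r$.
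\item Let $\Gamma$ be a diffeomorphism of $\Sigma$ with $\|D\Gamma\|_{k,r}\le c$ and $|(D\Gamma)^{-1}|\le2$. Then $(D\Gamma)^{-1}$ and $D(\Gamma^{-1})$, as well as the pullback operators of $\Gamma$ and $\Gamma^{-1}$, are bounded for $\|\cdot\|_{k,r}$.
\item The pullback of forms from $\R^{2n}$ to $\Sigma$ is bounded. So is the extension from $\Sigma$ to $\R^{2n}$ by means of $(x,u)\mapsto(x,u/|u|)$ and a fixed cut-off function of $|u|$.
\end{itemize}

Fix $\varrho\in C_c^\infty(\R^{2n})$ with integral $1$ and vanishing moments of orders $1$ and $2$, and put $\varrho_t:=t^{-2n}\varrho(\cdot/t)$. Given $0<r\le1$ and a form $\varphi$ on $\R^{2n}$ of class $C^{k,\theta}$, where $\gamma=k+\theta\le3$, let
$$
r_i:=2^{-i}r,\qquad\varphi_0:=\varphi*\varrho_r,\qquad\varphi_i:=\varphi*(\varrho_{r_i}-\varrho_{r_{i-1}})\quad(i\ge1).
$$
Then $\varphi=\sum_{i\ge0}\varphi_i$ uniformly. The kernels $\varrho_{r_i}-\varrho_{r_{i-1}}$ and their derivatives annihilate polynomials of degree at most $2$. Hence Taylor's formula gives
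\begin{equation}\label{dec}
\|\varphi_0\|_{6,r}\le c\sup|\varphi|,\qquad\|\varphi_i\|_{6,r_i}\le c\,r_i^{\gamma}\,[\nabla^k\varphi]_\theta\quad(i\ge1),
\end{equation}
where $[\,\cdot\,]_\theta$ is the H\"older seminorm.

\vspace{2mm}

Next we define the distances. Let $H_*$ be \v Cech homology with coefficients in a fixed field. For a compact set $X$ and $f:\R^n\to\R$, put $X^f_t:=X\cap\{f\le t\}$. The {\em interleaving distance} $d_I(X,Y)$ is the infimum of all $\delta>0$ with the following property. For every $1$-Lipschitz function $f$ there are degree preserving linear maps
$$
H_*(X^f_t)\to H_*(Y^f_{t+\delta}),\qquad H_*(Y^f_t)\to H_*(X^f_{t+\delta})\qquad(t\in\R)
$$
which commute with the maps induced by inclusions, and whose compositions $H_*(X^f_t)\to H_*(X^f_{t+2\delta})$ and $H_*(Y^f_t)\to H_*(Y^f_{t+2\delta})$ are induced by inclusion. The triangle inequality follows by composing such maps. Taking for $f$ the distance from a point, we see that $d_H\le d_I$.

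The {\em homotopy distance} $d_{\rm hom}(X,Y)$ (see \cite{FLM19,CC26}) is the infimum of all $\delta$ for which there are continuous maps $X\to Y$ and $Y\to X$, moving points by at most $\delta$, whose two compositions are homotopic to the identity through maps moving points by at most $2\delta$. These maps induce an interleaving, so $d_I\le d_{\rm hom}$.

The acyclic convergence of \cite{CC26} also implies convergence in $d_I$, by the argument given there for linear $f$. Indeed, let $A\subset X\times Y$ be compact, with $|x-y|\le\delta$ on $A$, and let both projections of $A$ have acyclic fibres. By the Vietoris--Begle theorem, $H_*(X^f_t)$ and $H_*(Y^f_t)$ are the homology groups of the sublevel sets of two functions on $A$ that differ by at most $\delta$. Hence $d_I(X,Y)\le\delta$.

\vspace{2mm}

By a {\em stratified set} we mean either a compact subanalytic set with a finite subanalytic Whitney stratification, or a compact domain with $C^\infty$ boundary, stratified by its interior and its boundary. Let $X$ be such a set. For a stratum $S$, let $\Nor S\subset\Sigma$ be the bundle of all unit normal vectors of $S$. The union $\cN$ of these bundles is compact and has finite $\Ha^{n-1}$ measure. A point of $\Nor S$ is {\em degenerate} if it lies in the closure of $\Nor S'$ for another stratum $S'$. The degenerate points form a compact $\Ha^{n-1}$ null set. Its complement $\cN^\circ$ in $\cN$ is a smooth manifold with finitely many components.

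At $(x,u)\in\Nor S$, where $\dim S=k$, choose an orthonormal basis $e_1,\dots,e_{n-1}$ of $u^\perp$ with $\det(e_1,\dots,e_{n-1},u)=1$, such that $e_1,\dots,e_k$ are principal directions of $S$ with respect to $u$. The tangent space of $\Nor S$ then has the basis
\begin{equation}\label{basis}
(e_1,\kappa_1e_1),\dots,(e_k,\kappa_ke_k),\ (0,e_{k+1}),\dots,(0,e_{n-1}),
\end{equation}
with the principal curvatures $\kappa_j$. Let $a_X(x,u)$ be the unit $(n-1)$-vector that it determines.

For $(x,u)\in\cN^\circ$, the {\em normal Morse data} are the pair $(A,A^-)$ defined as follows. With $0<\varepsilon'\ll\varepsilon\ll1$, the set $A$ consists of all $y\in X$ in the affine normal space of $S$ at $x$ with $|y-x|\le\varepsilon$ and $|u\cdot(y-x)|\le\varepsilon'$, and $A^-$ is its subset where $u\cdot(y-x)=\varepsilon'$. The numbers
$$
\iota(x,u):=\chi(A,A^-),\qquad\mu(x,u):=\dim H_*(A,A^-)
$$
are locally constant on $\cN^\circ$. The normal cycle of $X$ is the Legendrian cycle
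\begin{equation}\label{nc}
T_X(\varphi)=\int_{\cN^\circ}\iota\,\langle a_X,\varphi\rangle\,\D\Ha^{n-1};
\end{equation}
see \cite[Sec.~4]{Fu94} and \cite{Nic11}.

We use the main theorem of stratified Morse theory \cite[Part I, Chaps.~3 and 7]{GM88} in the following form. Let $f$ be a smooth function with nonvanishing gradient. Suppose that its restrictions to the strata have finitely many critical points, all nondegenerate and with distinct values, and that at each of them $(x,u)\in\cN^\circ$ for $u=-\nabla f(x)/|\nabla f(x)|$. If exactly one critical point $x$, of Morse index $\lambda$ on its stratum, lies between two regular levels $s<t$, then $H_*(X^f_t,X^f_s)\cong H_{*-\lambda}(A,A^-)$. If there is none, this group vanishes. Consequently, for regular values $s<t$,
\begin{equation}\label{morse}
\chi(X^f_t)=\sum_{f(x)<t}(-1)^\lambda\iota(x,u),\qquad
\dim H_*(X^f_t,X^f_s)\le\sum_{s<f(x)<t}\mu(x,u),
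\end{equation}
where the sums extend over the critical points. Regular sublevel sets are triangulable, so the choice of homology theory is immaterial here.

For a stratified set we put
$$
\tc_0(X):=\int_{\cN^\circ}\mu\,\D\Ha^{n-1}\ \ge\ \int_{\cN^\circ}|\iota|\,\D\Ha^{n-1}=\bM(T_X).
$$
Equality holds for smooth domains, where $\iota=\mu=1$ at outer normals and $\iota=\mu=0$ at inner normals. It also holds for closed polyhedral surfaces. There $A$ is contractible and $A^-$ is homotopy equivalent to a circle or a finite (possibly empty) set, so $H_*(A,A^-)$ is concentrated in one degree. Finally, the {\em total curvature} of an arbitrary compact set $X$ is
$$
\tc(X):=\inf\Big\{\liminf_{j\to\infty}\tc_0(X_j):\ X_j\mbox{ stratified sets},\ d_I(X_j,X)\to0\Big\},
$$
with $\inf\emptyset=\infty$. The cycle $T_X$ of a set with $\tc(X)<\infty$ is constructed in the next section.

\section{Proof of Theorem \ref{T1}}\label{sec3}

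We first work with two stratified sets $X,Y$ and a number $\delta>d_I(X,Y)$, and we abbreviate
$$
T:=T_X-T_Y,\qquad\Theta:=\tc_0(X)+\tc_0(Y).
$$
Lemma \ref{L2} estimates $T$ on a nonlinear family of forms. Lemma \ref{L3} computes the derivatives of this family, and Lemma \ref{L4} shows that they account for all forms. This leads to the central estimate, Lemma \ref{L5}. At the end we pass to limits of stratified sets.

We call $h\in C^\infty(\Sigma)$ {\em admissible} if $\|h\|_{2,1}\le\eta$, where $\eta=\eta(n)>0$ is sufficiently small. For such $h$, let
$$
f_v(x):=h(x,v)-v\cdot x,\qquad w(x,v):=-\nabla f_v(x)=v-\nabla_xh(x,v),\qquad G:=\frac{w}{|w|}.
$$
Since $\eta$ is small, $1/2\le|w|\le2$, and each $G(x,\cdot)$ is an orientation preserving diffeomorphism of $\Sn$. Moreover, $\Gamma(x,v):=(x,G(x,v))$ is a diffeomorphism of $\Sigma$ with $|D\Gamma|\le2$ and $|(D\Gamma)^{-1}|\le2$. We write $\Gamma^{-1}(x,u)=(x,\beta(x,u))$ and define the $(n-1)$-form
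$$
\omega_h:=f_{\beta(x,u)}(x)\,\beta^*\sigma
$$
on $\Sigma$. Differentiation of $G(x,\beta(x,u))=u$ gives
\begin{equation}\label{dbeta}
D_vG\circ d\beta=du+|w|^{-1}\pi_u\,\nabla^2f_v\,dx\qquad\mbox{at }v=\beta(x,u),
\end{equation}
where $\pi_u$ is the orthogonal projection to $u^\perp$.

\begin{lemma}\label{L1}
Let $h$ be admissible. For almost all $v\in\Sn$, the function $f_v$ satisfies the assumptions for \eqref{morse} on $X$. The sums over its critical points,
$$
E_X(v):=\sum(-1)^\lambda\iota(x,u)f_v(x),\qquad N_X(v):=\sum\mu(x,u),
$$
satisfy
$$
\int_{\Sn}E_X\,\D\Ha^{n-1}=T_X(\omega_h),\qquad\int_{\Sn}N_X\,\D\Ha^{n-1}\le2^{n-1}\tc_0(X).
$$
\end{lemma}

\begin{proof}
A point $x$ of a stratum $S$ is critical for $f_v|_S$ if and only if $(x,G(x,v))\in\Nor S$. Thus the critical points correspond to the points of $\cN\cap\beta^{-1}(v)$. At such a point, the Hessian of $f_v|_S$ is the matrix
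$$
\big(\nabla^2f_v(e_j,e_l)+|w|\kappa_j\delta_{jl}\big)_{j,l\le k}.
$$
If we apply the right side of \eqref{dbeta} to the basis \eqref{basis}, we obtain a block triangular matrix whose diagonal blocks are $|w|^{-1}$ times this Hessian and an identity matrix. Hence $(x,u)\in\cN^\circ$ is a regular point of $\beta|_{\cN^\circ}$ if and only if the critical point is nondegenerate, and then $\langle a_X,\beta^*\sigma\rangle$ has the sign $(-1)^\lambda$.

Remove from $\Sn$ the images under $\beta$ of the degenerate points of $\cN$ and of the critical points of $\beta|_{\cN^\circ}$. Since $\cN$ is compact, Sard's theorem shows that an open set of full measure remains. Locally on this set, the critical points of $f_v$ form finitely many distinct smooth branches $x_j(v)$. The critical value $y_j(v):=f_v(x_j(v))$ has the spherical gradient $\nabla_vh(x_j,v)-\pi_vx_j$. If $y_j=y_l$ and $\nabla y_j=\nabla y_l$ at some $v$, then
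$$
v\cdot(x_j-x_l)=h(x_j,v)-h(x_l,v),\qquad\pi_v(x_j-x_l)=\nabla_vh(x_j,v)-\nabla_vh(x_l,v).
$$
This gives $|x_j-x_l|\le c\eta|x_j-x_l|$ and hence $j=l$. For $j\ne l$, the set $\{y_j=y_l\}$ is therefore a null set, which proves the first assertion. The other two follow from \eqref{nc} and the area formula for $\beta|_{\cN^\circ}$, whose Jacobian is at most $2^{n-1}$.
\end{proof}

The next proof contains a version of the $\chi$-averaging lemma of \cite{CC24}.

\begin{lemma}\label{L2}
If $h$ is admissible, then $|T(\omega_h)|\le c\,\Theta\delta$.
\end{lemma}

\begin{proof}
Fix $v$ such that Lemma \ref{L1} applies to both $X$ and $Y$, and write $f=f_v$. This function is $2$-Lipschitz, so the homology groups of its sublevel sets on $X$ and $Y$ are interleaved with the shift $\varepsilon:=2\delta$. In particular, $\chi(X)=\chi(Y)$. By \eqref{morse}, we have $E_X(v)=t_1\chi(X)-\int_{-\infty}^{t_1}\chi(X^f_t)\,\D t$ for large $t_1$, and therefore
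\begin{equation}\label{Ediff}
|E_X(v)-E_Y(v)|\le\int_\R|\chi(X^f_t)-\chi(Y^f_t)|\,\D t.
\end{equation}

Let $t$ and $t\pm\varepsilon$ be regular values for both sets. The composition
$$
H_k(X^f_{t-\varepsilon})\to H_k(X^f_t)\to H_k(X^f_{t+\varepsilon})
$$
factors through $H_k(Y^f_t)$. Its rank is at least $\dim H_k(X^f_t)$, minus the dimension of the cokernel of the first map, minus the dimension of the kernel of the second. By the exact sequences of the two pairs,
$$
\dim H_k(X^f_t)-\dim H_k(Y^f_t)\le\dim H_k(X^f_t,X^f_{t-\varepsilon})+\dim H_{k+1}(X^f_{t+\varepsilon},X^f_t).
$$
By \eqref{morse}, the sum of the right sides over $k$ is at most the sum of $\mu(x,u)$ over the critical points of $f$ on $X$ with $|f(x)-t|<\varepsilon$. The integral of that sum with respect to $t$ is $2\varepsilon N_X(v)$. Interchanging $X$ and $Y$, we conclude that the right side of \eqref{Ediff} is at most $2\varepsilon(N_X(v)+N_Y(v))$. It remains to integrate over $v$ and to use Lemma \ref{L1}.
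\end{proof}

\begin{lemma}\label{L3}
Let $h,g\in C^\infty(\Sigma)$, and let $h+sg$ be admissible for $0\le s\le s_0$, with the corresponding diffeomorphisms $\Gamma_s$. Then
$$
\frac{\D}{\D s}T(\omega_{h+sg})=T\big((\Gamma_s^{-1})^*(g\sigma)\big).
$$
\end{lemma}

\begin{proof}
Write $\Gamma_s^{-1}(x,u)=(x,\beta_s(x,u))$, and regard $\beta(s,x,u):=\beta_s(x,u)$ as a map on $[0,s_0]\times\Sigma$. On this product, consider the form
$$
\Omega:=\big(h(x,\beta)+sg(x,\beta)-\beta\cdot x\big)\,\beta^*\sigma.
$$
Since $\sigma$ has top degree on $\Sn$, the terms containing $d\beta$ in the differential of the first factor do not contribute to $d\Omega$. The partial gradient of this factor with respect to $x$, for fixed $\beta$, is $-w=-|w|u$. Hence
$$
d\Omega=\big(g(x,\beta)\,ds-|w|\,\alpha\big)\wedge\beta^*\sigma.
$$
Write $\Omega=\omega_{h+sg}+ds\wedge\vartheta_s$ and $\beta^*\sigma=\beta_s^*\sigma+ds\wedge\vartheta_s'$, with forms $\vartheta_s,\vartheta_s'$ on $\Sigma$. Comparing the terms that contain $ds$, we find
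$$
\partial_s\omega_{h+sg}=g(x,\beta_s)\,\beta_s^*\sigma+d\vartheta_s+|w|\,\alpha\wedge\vartheta_s'.
$$
The Legendrian cycle $T$ annihilates the last two terms.
\end{proof}

The following lemma rests on the familiar fact that the primitive vectors of middle degree in a symplectic space are detected by pairing with Lagrangian planes. We include the short argument that is needed.

\begin{lemma}\label{L4}
There are smooth functions $h_1,\dots,h_m$ of $x$ alone, with $\|h_j\|_{2,1}\le\eta/2$, and smooth $(n-1)$-vector fields $\zeta_1,\dots,\zeta_m$ on $\Sigma$, all $\Z^n$-periodic in $x$ and depending only on $n$, such that
$$
T(\varphi)=\sum_{j=1}^mT\big(\langle\zeta_j,\varphi\rangle\,\beta_j^*\sigma\big)
$$
for every $(n-1)$-form $\varphi$ on $\Sigma$. Here $\beta_j$ is the map associated with $h_j$.
\end{lemma}

\begin{proof}
Let $z=(x_0,u)\in\Sigma$, and let $e_1,\dots,e_{n-1}$ be a positive orthonormal basis of $u^\perp$. For a symmetric endomorphism $B$ of $u^\perp$, put $\xi_B:=(e_1,Be_1)\wedge\dots\wedge(e_{n-1},Be_{n-1})$. Let $W_z$ be the linear span of all $\xi_B$. The spaces $W_z$ are equivariant under rigid motions, so they form a smooth vector bundle over $\Sigma$. Since $W_z$ is closed, it contains the exterior product of every basis of the form \eqref{basis}.

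For every sufficiently small symmetric endomorphism $C$ of $u^\perp$, there is a periodic function $h(x)$ with $\|h\|_{2,1}\le\eta/2$, $\nabla h(x_0)=0$ and $\nabla^2h(x_0)=C\pi_u$. By \eqref{dbeta}, the corresponding form $\beta^*\sigma$ at $z$, restricted to $u^\perp\times u^\perp$, is
$$
\Omega_C\big((y_1,y_1'),\dots,(y_{n-1},y_{n-1}')\big):=\det(y_1'+Cy_1,\dots,y_{n-1}'+Cy_{n-1}).
$$
Suppose that $\xi\in W_z$ is annihilated by all these forms. Since $\Omega_C$ is polynomial in $C$, we have $\langle\xi,\Omega_C\rangle=0$ for all symmetric $C$. If $B$ is symmetric and invertible, then
$$
\xi_B\cdot\xi=\det B\,\langle\xi,\Omega_{B^{-1}}\rangle,
$$
as one checks on simple vectors, for which both sides equal $\det(y_1+By_1',\dots,y_{n-1}+By_{n-1}')$. Thus $\xi$ is orthogonal to these $\xi_B$, and by continuity to all of $W_z$. Hence $\xi=0$.

Finitely many of the forms $\beta^*\sigma$ therefore separate the points of $W_z$, and they continue to do so near $z$. Since $(\R^n/\Z^n)\times\Sn$ is compact, we find $h_1,\dots,h_m$ such that
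$$
\ell_z:W_z\to\R^m,\qquad\xi\mapsto\big(\langle\xi,\beta_j^*\sigma\rangle\big)_{j=1}^m,
$$
is injective for every $z$. Let $\zeta_j(z)$ be the image of the $j$th basis vector of $\R^m$ under the left inverse $(\ell_z^*\ell_z)^{-1}\ell_z^*$. Then $\xi=\sum_j\langle\xi,\beta_j^*\sigma\rangle\zeta_j$ for all $\xi\in W_z$. We apply this to $a_X$ and $a_Y$ in \eqref{nc}.
\end{proof}

\begin{lemma}\label{L5}
For $0<r\le1$ and every smooth $(n-1)$-form $\varphi$ on $\R^{2n}$,
$$
|T(\varphi)|\le c\,\Theta\,\min\{1,\delta r^{-2}\}\,\|\varphi\|_{3,r}.
$$
\end{lemma}

\begin{proof}
Since $\bM(T)\le\Theta$, we have $|T(\varphi)|\le c\,\Theta\sup|\varphi|$. Hence
$$
Q:=\sup\big\{r^2|T(\varphi)|:\ 0<r\le1,\ \|\varphi\|_{3,r}\le1\big\}
$$
is finite, and it suffices to show that $Q\le c\,\Theta\delta$. We first prove that there is $\tau_0=\tau_0(n)\in(0,1]$ such that
\begin{equation}\label{step}
r^2|T(\varphi)|\le c\left(\frac{\Theta\delta}{\tau}+\tau Q\right)\|\varphi\|_{6,r}\qquad\mbox{for }0<\tau\le\tau_0,\ 0<r\le1.
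\end{equation}

Let $\|\varphi\|_{6,r}\le1$. It is enough to estimate one summand in Lemma \ref{L4}. Let $h=h_j$, let $\Gamma_0$ be the associated diffeomorphism, and put $g:=\langle\zeta_j,\varphi\rangle\circ\Gamma_0$. By periodicity, all derivatives of $h_j$ and $\zeta_j$ are bounded, so $\|g\|_{6,r}\le c$. Let $0\le s\le\tau r^2$. Then $\|sg\|_{2,1}\le c\tau$, and hence $h+sg$ is admissible if $\tau_0$ is small. With the notation of Lemma \ref{L3}, put
$$
\psi_s:=(\Gamma_s^{-1})^*(g\sigma).
$$
The summand to be estimated is $T(\psi_0)$.

The map $w_s=v-\nabla h-s\nabla_xg$ satisfies $1/2\le|w_s|\le2$ and $|\nabla^lw_s|\le c\,r^{1-l}$ for $1\le l\le5$. Also, $\partial_sw_s=-\nabla_xg$. Since $\Gamma_s=(x,w_s/|w_s|)$, the chain rule gives
$$
\|D\Gamma_s\|_{4,r}\le c,\qquad\|\partial_s\Gamma_s\|_{4,r}\le c\,r^{-1}.
$$
Therefore the vector field $V_s:=-(D\Gamma_s)^{-1}\partial_s\Gamma_s$ satisfies $\|V_s\|_{4,r}\le c\,r^{-1}$. We have $\partial_s(\Gamma_s^{-1})=V_s\circ\Gamma_s^{-1}$, so $\partial_s\psi_s=(\Gamma_s^{-1})^*{\mathcal L}_{V_s}(g\sigma)$, where ${\mathcal L}$ is the Lie derivative. It follows that
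$$
\|\partial_s\psi_s\|_{3,r}\le c\,r^{-1}\|V_s\|_{4,r}\|g\sigma\|_{4,r}\le c\,r^{-2},
$$
and thus $\|\psi_s-\psi_0\|_{3,r}\le c\tau$. Extending this form to $\R^{2n}$ and using the definition of $Q$, we get $|T(\psi_s-\psi_0)|\le c\,\tau Qr^{-2}$. Now Lemma \ref{L3} yields
$$
\tau r^2\,T(\psi_0)=T(\omega_{h+\tau r^2g})-T(\omega_h)-\int_0^{\tau r^2}T(\psi_s-\psi_0)\,\D s.
$$
By Lemma \ref{L2}, the absolute value of the right side is at most $c\,\Theta\delta+c\,\tau^2Q$. This proves \eqref{step}.

To recover the three lost derivatives, let $\|\varphi\|_{3,r}\le1$. By \eqref{dec} with $\gamma=3$, we have $\varphi=\sum_i\varphi_i$ with $\|\varphi_i\|_{6,r_i}\le c\,8^{-i}$. We apply \eqref{step} to $\varphi_i$ at the scale $r_i=2^{-i}r$ and obtain
$$
r^2|T(\varphi)|\le c\sum_{i\ge0}4^i8^{-i}\left(\frac{\Theta\delta}{\tau}+\tau Q\right).
$$
Hence $Q\le c_1\Theta\delta/\tau+c_1\tau Q$, with $c_1=c_1(n)$. The choice $\tau=\min\{\tau_0,1/(2c_1)\}$ completes the proof.
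\end{proof}

\begin{lemma}\label{L6}
For stratified sets $X,Y$,
$$
\bF(T_X-T_Y)\le c\,\big(\tc_0(X)+\tc_0(Y)\big)\,d_I(X,Y)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $\varphi$ and $d\varphi$ have comass at most $1$. We differentiate $(\varphi*\varrho_t)(z)=\int\varphi(z-ty)\varrho(y)\,\D y$ with respect to $t$ and use Cartan's formula ${\mathcal L}_y=d\,i_y+i_y\,d$ for the constant vector field $y$. Since $T$ is a cycle, this gives
$$
T(\varphi)=T(\varphi*\varrho_1)+\int_0^1T(\vartheta_t)\,\D t,\qquad\vartheta_t(z):=\int(i_y\,d\varphi)(z-ty)\,\varrho(y)\,\D y.
$$
The coefficients of $\vartheta_t$ are sums of convolutions of coefficients of $d\varphi$ with fixed smooth kernels, rescaled by $t$. Hence $\|\vartheta_t\|_{3,t}\le c$, and likewise $\|\varphi*\varrho_1\|_{3,1}\le c$. By Lemma \ref{L5},
$$
|T(\varphi)|\le c\,\Theta\left(\min\{1,\delta\}+\int_0^1\min\{1,\delta t^{-2}\}\,\D t\right)\le c\,\Theta\,\delta^{1/2}.
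$$
Finally, let $\delta$ decrease to $d_I(X,Y)$.
\end{proof}

Now let $X$ be any compact set with $\tc(X)<\infty$. Choose stratified sets $X_j$ with $d_I(X_j,X)\to0$ and bounded $\tc_0(X_j)$. Since $d_H\le d_I$, they lie in a fixed ball. By Lemma \ref{L6}, the currents $T_{X_j}$ form a Cauchy sequence for $\bF$. The limit does not depend on the sequence, because two such sequences can be merged. We denote it by $T_X$. It is an integral Legendrian cycle, by the compactness theorem \cite[4.2.17]{Fed69}, and $\bM(T_X)\le\tc(X)$ by lower semicontinuity of the mass.

For a stratified set, the constant sequence shows that we recover \eqref{nc}. For the limit sets of \cite{CC26}, we recover their normal cycle, by the main result of that paper. The next lemma treats sets of positive reach.

\begin{lemma}\label{L7}
Let $X$ be a compact set of positive reach, with normal cycle $T_X$ in the sense of \cite{Zae86}. There are smooth compact domains $Z_j$ with $d_I(Z_j,X)\to0$, $\bF(T_{Z_j}-T_X)\to0$ and $\bM(T_{Z_j})\to\bM(T_X)$.
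\end{lemma}

\begin{proof}
We use standard facts from \cite{Fed59,RZ19}. For $0<t<\reach X$, the parallel set $X_t:=X+tB^n$ is a $C^{1,1}$ domain, and $T_{X_t}$ is the image of $T_X$ under $(x,u)\mapsto(x+tu,u)$. Hence $\bM(T_{X_t})\le(1+t)^{n-1}\bM(T_X)$, and $\bF(T_{X_t}-T_X)\to0$ as $t\to0$. The metric projection shows that $d_{\rm hom}(X_t,X)\le t$.

Let $0<2\varepsilon<\reach X$. Near the shell $\{\varepsilon\le g\le2\varepsilon\}$, the distance function $g$ of $X$ is of class $C^{1,1}$, with $|\nabla g|=1$. Its standard mollifications $g_k$ converge to $g$ uniformly on $\R^n$ and in $C^1$ near the shell. There the Hessians are uniformly bounded and converge almost everywhere.

For $t\in[\varepsilon,2\varepsilon]$ and large $k$, the set $Z_{k,t}:=\{g_k\le t\}$ is a smooth domain whose boundary is a normal graph over $\partial X_t$. It is the image of $X_t$ under a homeomorphism that tends uniformly to the identity as $k\to\infty$, so $d_I(Z_{k,t},X_t)\to0$. The resulting parametrizations of the outer normal bundles over $\partial X_t$ converge uniformly and have bounded Lipschitz constants. The homotopy formula thus gives $\bF(T_{Z_{k,t}}-T_{X_t})\to0$.

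The mass of $T_{Z_{k,t}}$ is the integral of $\prod_j(1+\kappa_j^2)^{1/2}$ over $\{g_k=t\}$, and the integrand is a continuous function of $\nabla g_k$ and $\nabla^2g_k$. By the coarea formula and dominated convergence,
$$
\lim_{k\to\infty}\int_\varepsilon^{2\varepsilon}\bM(T_{Z_{k,t}})\,\D t=\int_\varepsilon^{2\varepsilon}\bM(T_{X_t})\,\D t.
$$
By Fatou's lemma, there is $t\in[\varepsilon,2\varepsilon]$ with $\liminf_k\bM(T_{Z_{k,t}})\le(1+2\varepsilon)^{n-1}\bM(T_X)$. We let $\varepsilon\to0$, choose a diagonal sequence, and use the lower semicontinuity of the mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose stratified sets $X_j\to X$ and $Y_j\to Y$, with respect to $d_I$, such that $\tc_0(X_j)\to\tc(X)$ and $\tc_0(Y_j)\to\tc(Y)$. The inequality follows from Lemma \ref{L6} by passing to the limit. If $X$ has positive reach, Lemma \ref{L7} shows that the two definitions of $T_X$ agree and that $\tc(X)\le\bM(T_X)$. The reverse inequality was noted above.
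\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\delta=d_H(X,Y)$. The metric projections $p_Y:X\to Y$ and $p_X:Y\to X$ are continuous and move points by at most $\delta$. For $x\in X$ and $t\in[0,1]$, the point $z_t:=(1-t)x+t\,p_X(p_Y(x))$ has distance at most $2\delta\min\{t,1-t\}\le\delta$ from $X$. Hence $p_X(z_t)$ defines a homotopy in $X$, and
$$
|p_X(z_t)-x|\le2\delta\min\{t,1-t\}+2\delta t\le2\delta.
$$
By symmetry, $d_I(X,Y)\le d_{\rm hom}(X,Y)\le\delta$, and Theorem \ref{T1} applies. If $X$ is convex, its reach is infinite, and its normal bundle is the image of $\partial(X+B^n)$ under the $1$-Lipschitz map $z\mapsto(p_X(z),z-p_X(z))$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec4}

First let $X,Y$ be stratified, with $T$, $\Theta$ and $\delta$ as in Section \ref{sec3}. We decompose $\varphi$ according to \eqref{dec}, with $r=1$. Then $\|\varphi_i\|_{3,2^{-i}}\le c\,2^{-i\gamma}\|\varphi\|_{(\gamma)}$, and Lemma \ref{L5} gives
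\begin{equation}\label{sum}
|T(\varphi)|\le c\,\Theta\,\|\varphi\|_{(\gamma)}\sum_{i\ge0}2^{-i\gamma}\min\{1,4^i\delta\}.
\end{equation}
The sum depends continuously on $\delta$. The currents $T_{X_j}$ in the proof of Theorem \ref{T1} have bounded masses and supports, so they converge on every continuous form. Therefore \eqref{sum} holds for all sets of finite total curvature, with $\Theta=\tc(X)+\tc(Y)$ and $\delta=d_I(X,Y)$.

Let $\delta\le1$. The terms with $4^i\delta>1$ contribute at most $c(\gamma)\delta^{\gamma/2}$ to the sum. The remaining terms contribute
$$
\delta\sum_{2^i\le\delta^{-1/2}}2^{i(2-\gamma)}.
$$
Up to a factor depending on $\gamma$, this is at most $\delta^{\gamma/2}$ for $\gamma<2$, at most $\delta\log(2/\delta)$ for $\gamma=2$, and at most $\delta$ for $\gamma>2$. \qed

\section{Proof of Theorem \ref{T3}}\label{sec5}

(a) For small $\varepsilon>0$, let $q(u):=\cos(u_1/\varepsilon)$. The spherical derivatives of $\varepsilon^2q$ up to order two are bounded independently of $\varepsilon$. Hence, for a small constant $c_0=c_0(n)>0$, the function $h_L:=1+c_0\varepsilon^2q$ on $\Sn$ is the support function of a smooth convex body $L\subset2B^n$ with positive curvature. We have $\delta=d_H(L,B^n)=c_0\varepsilon^2$.

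Let $\phi$ be the translation invariant form which represents the sum of the principal radii of curvature (see \cite{Zae86}), cut off smoothly outside a neighbourhood of $\Sigma$. With the spherical Laplacian $\Delta$, it satisfies
$$
T_L(q\phi)=\int_{\Sn}q\,\big(\Delta h_L+(n-1)h_L\big)\,\D\Ha^{n-1},
$$
and similarly for $B^n$. For $\varphi:=q\phi$, integration by parts gives
$$
T_L(\varphi)-T_{B^n}(\varphi)=c_0\varepsilon^2\int_{\Sn}\big((n-1)q^2-|\nabla q|^2\big)\,\D\Ha^{n-1}.
$$
As $\varepsilon\to0$, this tends to $-\frac{c_0}{2}\int_{\Sn}(1-u_1^2)\,\D\Ha^{n-1}\ne0$. On the other hand, $\|\varphi\|_{(\gamma)}\le c\,\varepsilon^{-\gamma}$ for $0<\gamma\le2$, and $|\varphi|+|d\varphi|\le c\,\varepsilon^{-1}$. This proves (a).

The example also shows that the linear dependence on the total curvature is optimal. If both bodies are replaced by unions of $N$ widely separated translates, using the same translations, then the values at $\varphi$ and the total curvatures are multiplied by $N$, while the distance remains $\delta$. For $\gamma>2$, concentric balls show that the rate $\delta$ cannot be improved.

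\vspace{2mm}

(b) We work in $\R^3\subset\R^n$. Let $m\ge2$ and $0<\varepsilon\le1/m$. Put $v_k:=(k/m,0,0)$ for $k=0,\dots,m$, and $I:=[v_0,v_m]$. For $k=1,\dots,m-1$, consider the five points
$$
v_{k-1},\qquad\Big(\frac{k-2/3}{m},(-1)^k\varepsilon,0\Big),\qquad\Big(\frac{k-1/3}{m},(-1)^k\varepsilon,\varepsilon\Big),\qquad v_k,\qquad v_{k+1}.
$$
We label them $1,\dots,5$ in this order, which is the order of their first coordinates. Let $C_k$ be the union of the triangles
$$
123,\quad134,\quad235,\quad245,\quad345.
$$
This is the boundary of the tetrahedron $1235$ with the open triangle $124$ removed. Thus $C_k$ is a topological disc, and its contractible subcomplex $C_k\cap I=[v_{k-1},v_{k+1}]$ is a strong deformation retract of it. Different sets $C_k$ meet only in $I$. Hence $P:=\bigcup_kC_k$ is a simplicial complex which deformation retracts to $I$, each point staying in its set $C_k$. Since these sets have diameter at most $3/m$, we have $d_{\rm hom}(P,I)\le3/m$.

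We stratify $P$ by its open simplices. The total length of the edges and the total area of the triangles are bounded independently of $m$ and $\varepsilon$, and each edge lies in at most three triangles. Therefore the edges and triangles contribute at most $c$ to $\bM(T_P)$. The vertices $x$ contribute
\begin{equation}\label{vert}
\int_{\Sn}\sum_x|\iota(x,u)|\,\Ha^{n-1}(\D u).
\end{equation}
For almost all $u$, the set $A^-$ at a vertex $x$ is homotopy equivalent to the subcomplex of the link spanned by the vertices $y$ with $u\cdot y>u\cdot x$. This gives Banchoff's formula \cite{Ban67}: the index $\iota(x,u)$ is the sum of $(-1)^{\dim S}$ over all simplices $S$ of $P$ on which $y\mapsto u\cdot y$ attains its minimum at $x$.

Fix $m$ and $u$ with $u_1\ne0$, and let $\varepsilon$ be small. On each simplex, the minimum is then attained at the vertex with the smallest label if $u_1>0$, and at the vertex with the largest label if $u_1<0$. There are fourteen simplices of $C_k$ that are not contained in $I$. Grouped by their smallest label, they are
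$$
\{12,13,123,134\},\qquad\{2,23,24,25,235,245\},\qquad\{3,34,35,345\},
$$
and each group has the alternating sum $0$. Grouped by their largest label, they are
$$
\{2,12\},\qquad\{3,13,23,123\},\qquad\{24,34,134\},\qquad\{25,35,235,245,345\},
$$
with the alternating sums $0,0,-1,1$. So for $u_1<0$, the set $C_k$ contributes $-1$ at $v_k$ and $1$ at $v_{k+1}$, and these contributions telescope. After adding the simplices of $I$, the only nonzero indices are
\begin{align*}
&\iota(v_m,u)=1&&\mbox{if }u_1>0,\\
&\iota(v_0,u)=1,\quad\iota(v_1,u)=-1,\quad\iota(v_m,u)=1&&\mbox{if }u_1<0.
\end{align*}
By dominated convergence, \eqref{vert} tends to $2\Ha^{n-1}(\Sn)$ as $\varepsilon\to0$.

Now consider the form $\varphi:=(u\cdot x)\,\sigma$. It vanishes on the normal bundles of the edges and triangles. With $b:=\int_{\{u_1>0\}}u_1\,\D\Ha^{n-1}>0$, we have $T_I(\varphi)=b$, whereas
$$
T_P(\varphi)=\int_{\Sn}\sum_x\iota(x,u)\,u\cdot x\;\Ha^{n-1}(\D u)\ \longrightarrow\ b-\Big(1-\frac1m\Big)b=\frac bm\qquad(\varepsilon\to0).
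$$
For each $m$, choose $\varepsilon$ so small that $\bM(T_P)\le c$ and $|T_P(\varphi)|\le2b/m$, and call the resulting polyhedron $P_m$. Then $T_{P_m}(\varphi)\to0\ne T_I(\varphi)$, which proves (b). \qed

\end{document}
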